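\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\WY{\mathcal{WY}}
\def\eps{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{Trees as models for continuum-wise expansive attractors,\\
with applications to Lozi-like and H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boro\'nski and \v Stimac proved that certain Lozi-like and H\'enon maps are
conjugate, on their strange attractors, to natural extensions of maps of metric
trees. We show that one topological property is enough for this. If an
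embedding of the disc has a nowhere dense attractor on which it is
continuum-wise expansive, then it is conjugate there to the natural extension
of a tree map. A one-sided version allows any number of sinks and holds in
every dimension. We obtain tree models for all Lozi-like maps, of either
orientation and with no crossing condition or lower bound $\sqrt2$ on the
expansion. These include all Lozi maps with $0<|b|<1$ and $a>1+|b|$ that have a
trapping disc. We also obtain tree models for all dissipative Axiom A H\'enon
maps on a trapping disc, and we recover the Wang-Young parameters. Finally, we
give area-contracting $C^\infty$ embeddings that have no tree model.
\end{abstract}

\section{Introduction}\label{sec:intro}

The H\'enon and Lozi families
$$H_{a,b}(x,y)=(1+y-ax^2,\,bx),\qquad L_{a,b}(x,y)=(1+y-a|x|,\,bx)$$
are the standard examples of dissipative maps that fold the plane. In 1980
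Misiurewicz \cite{M} found strange attractors for an open set of Lozi maps with
$b>0$. Misiurewicz and \v Stimac \cite{MS} extended this to
orientation-reversing Lozi-like maps that satisfy a crossing condition $(L3)$
and a condition $(L4)$ asking for expansion by more than $\sqrt2$. Kucharski
\cite{Ku} treated both orientations under hypotheses of the same two kinds. In
the H\'enon family, strange attractors were found in 1991 by Benedicks and
Carleson \cite{BC}. In 2001 Wang and Young \cite{WY} described their geometry
for a positive measure set $\WY$ of parameters with $|b|$ small.

One would like to describe such attractors by one-dimensional maps. If
$F:M\to M$ is an embedding of a continuum, we call
$\Lambda=\bigcap_{n\ge0}F^n(M)$ its \emph{attractor}; transitivity is not
required. A \emph{tree model} of $F|_\Lambda$ is a continuous surjection $f$ of
a metric tree (dendrite) $\T$ whose natural extension $\sigma_f$ is conjugate
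to $F|_\Lambda$.

In 1967 Williams \cite{W} modelled one-dimensional hyperbolic attractors by
maps of branched manifolds. Barge and Holte \cite{BH} found interval models for
H\'enon maps close to a quadratic map with an attracting cycle, while Barge
\cite{B} showed that branched manifolds do not suffice for all H\'enon maps.
Crovisier and Pujals \cite{CP} semi-conjugated every mildly dissipative
diffeomorphism of the disc to a tree map. Boro\'nski and \v Stimac \cite{BS}
then obtained tree models in two cases: Lozi-like maps that satisfy $(L3)$ and
$(L4)$, and H\'enon maps with parameters in $\WY$ and $b>0$. In \cite{BS2} they
added the parameters in $\WY$ with $b<0$.\footnote{As far as we recall, an
earlier version of \cite{Ku} also announced tree models for the family studied
there.} Their trees are built from a dense stable manifold of a fixed point.

In this paper we replace the stable manifold by a condition of Kato \cite{K}. A
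homeomorphism $F$ of a compact metric space is \emph{continuum-wise expansive},
or \emph{cw-expansive}, if there is $c>0$ such that every nondegenerate
continuum $K$ satisfies $\diam F^n(K)>c$ for some $n\in\Z$. A map is
\emph{positively cw-expansive} if this holds with some $n\ge0$.

\begin{theorem}\label{thm:main}
Let $F:D\to D$ be an embedding of a closed disc whose attractor $\Lambda$ has
empty interior. The following are equivalent:
\begin{enumerate}[(a)]
\item $F|_\Lambda$ is cw-expansive;
\item $F|_\Lambda$ is positively cw-expansive;
\item $F|_\Lambda$ has a positively cw-expansive tree model.
\end{enumerate}
\end{theorem}

Nothing is assumed about smoothness, hyperbolicity, orientation or
transitivity, and $\Lambda$ has empty interior whenever $F$ contracts area.
Ordinary expansiveness would be too much to ask, since no nondegenerate
tree-like continuum carries an expansive homeomorphism \cite{Mou}.

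The construction of the model also works in higher dimensions, and in the
presence of finitely or infinitely many sinks.

\begin{theorem}\label{thm:sinks}
Let $M$ be a unicoherent locally connected continuum, for instance a closed
ball of any dimension. Let $F:M\to M$ be an embedding whose attractor $\Lambda$
has dimension at most one, and let $B$ be the union of the basins of some
family of sinks. If $F|_{\Lambda\setminus B}$ is positively cw-expansive, then
$F|_\Lambda$ has a tree model. If $B=\emptyset$, the model can be chosen
positively cw-expansive.
\end{theorem}

Our first application removes $(L3)$, $(L4)$ and the orientation hypothesis
from \cite[Theorem 1.1]{BS}.

\begin{theorem}\label{thm:lozi}
Let $F$ be a map of Lozi type (Definition \ref{df:lozi}), and let $D$ be any
closed disc with $F(D)\subset D$. Then $F$ is cw-expansive on the attractor of
$F|_D$ and has a tree model there. This applies to all Lozi-like maps of
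\cite{MS} and \cite{Ku}, and to $L_{a,b}$ whenever $0<|b|<1$ and $a>1+|b|$.
\end{theorem}

For example, $L_{a,b}$ maps the rectangle $|x|\le 1/(1-|b|)$,
$|y|\le|b|/(1-|b|)$ into itself when $1+|b|<a\le2-2|b|$. So the theorem covers
both signs of $b$, and values of $a$ arbitrarily close to $1$. For the H\'enon
family we prove the following.

\begin{theorem}\label{thm:henon}
Let $H=H_{a,b}$ with $0<|b|<1$.
\begin{enumerate}[(i)]
\item If $D$ is a closed disc with $H(D)\subset\Int D$ and $H|_D$ satisfies
Axiom A, then $H$ has a tree model on the attractor of $H|_D$.
\item If $(a,b)\in\WY$, where the upper bound on $|b|$ in the construction of
$\WY$ is taken small enough, then $H$ is cw-expansive on its attractor and has
a positively cw-expansive tree model there.
\end{enumerate}
\end{theorem}

Part (i) needs neither a small Jacobian nor transversality. The existence of a
tree model in part (ii) is due to \cite{BS,BS2}. We include (ii) to show that
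Theorem \ref{thm:main} covers that case too, with a stronger conclusion about
the model.

Some hypothesis beyond dissipation is necessary.

\begin{theorem}\label{thm:none}
Let $F:D\to\Int D$ be an area-contracting $C^\infty$ embedding with a fixed
saddle that has a transverse homoclinic point. Then $F$ can be changed inside
an arbitrarily small disc, keeping its Jacobian, to a $C^\infty$ embedding that
has no tree model on its attractor.
\end{theorem}

Collapsing stable sets goes back to \cite{W}, and in the disc to \cite{CP}.
Artigue \cite{A} showed that the local stable continua of cw-expansive surface
homeomorphisms have dendrite quotients, and Barge and Martensen \cite{BaM}
classified transitive expansive attractors on surfaces. Other borrowed ideas
are credited where they are used.

The paper is organized as follows. Section \ref{sec:pre} collects facts about
continua. In Section \ref{sec:tree} we prove Theorems \ref{thm:sinks} and
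\ref{thm:main}. In Section \ref{sec:app} we apply them to prove Theorems
\ref{thm:lozi} and \ref{thm:henon}. Section \ref{sec:none} contains the proof
of Theorem \ref{thm:none} and some open questions.

\section{Preliminaries on continua and attractors}\label{sec:pre}

A \emph{metric tree} is a locally connected continuum that contains no simple
closed curve; we allow a single point. Subcontinua of a tree are trees, and two
disjoint subcontinua of a tree are separated by a point. For $f:\T\to\T$ we put
$$\varprojlim(\T,f)=\{(t_0,t_1,\dots):f(t_{n+1})=t_n\},\qquad
\sigma_f(t_0,t_1,\dots)=(f(t_0),t_0,t_1,\dots).$$
A continuum is \emph{unicoherent} if any two subcontinua that cover it have
connected intersection. A continuous map is \emph{monotone} if its fibers are
connected, and \emph{light} on a set if it is constant on no nondegenerate
continuum in that set. We use the following classical facts; see \cite{Kur,N}.

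\begin{enumerate}[(C1)]
\item The subcontinua of a compact metric space form a compact space in the
Hausdorff metric. All limits of continua below refer to this metric.
\item If $x$ lies in a continuum $C$, there is a continuous increasing path of
continua from $\{x\}$ to $C$.
\item Let $M$ be a unicoherent locally connected continuum and $g:M\to\R$
continuous. Then the space of components of level sets of $g$ is a metric tree.
Indeed, it is a monotone image of $M$ with a light map to $\R$, so it is
unicoherent, locally connected and of dimension at most one.
\item (Hurewicz) If $X$ is a compact metric space with $\dim X\le1$, then the
light functions form a dense $G_\delta$ in $C(X,\R)$.
\end{enumerate}

Let $F:M\to M$ be an embedding with attractor $\Lambda$. Then $\Lambda$ is a
continuum and $F|_\Lambda$ is a homeomorphism of $\Lambda$. We often use the
following without comment: if $k_i\to\infty$ and $F^{k_i}(C_i)\to E$, then
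$E\subset\Lambda$ and $F^{k_i+j}(C_i)\to F^j(E)$ for every $j\in\Z$.

A periodic orbit $O$ is a \emph{sink} if it has a compact neighborhood $N$ in
$M$ with $F(N)\subset\Int N$ and $\bigcap_nF^n(N)=O$. Its \emph{basin} is the
open set $\bigcup_nF^{-n}(N)$. Distinct sinks have disjoint basins, so there
are at most countably many sinks.

\begin{lem}\label{lem:light}
Suppose that $\dim\Lambda\le1$. Let $g:M\to\R$ and $\delta:M\to[0,\infty)$ be
continuous. Then there is a continuous $\theta:M\to(-1,1)$ such that
$g+\delta\theta$ is light on $\Lambda\cap\{\delta>0\}$.
\end{lem}
\begin{proof}
Put $X_k=\Lambda\cap\{\delta\ge1/k\}$. The map
$\theta\mapsto(g+\delta\theta)|_{X_k}$ from $C(M,\R)$ to $C(X_k,\R)$ is
continuous and open. By (C4) and Baire's theorem, some $\theta$ in the open
unit ball makes $g+\delta\theta$ light on every $X_k$. Each continuum in
$\Lambda\cap\{\delta>0\}$ lies in some $X_k$.
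\end{proof}

\section{Reduction to a tree}\label{sec:tree}

\subsection{Building the conjugacy}\label{sec:conj}

In this subsection $M$, $F$ and $B$ are as in Theorem \ref{thm:sinks}, and $c$
is a constant of positive cw-expansiveness for $F|_{\Lambda\setminus B}$.
Outside $B$ we shall collapse the continua that shrink under iteration. Inside
a basin every continuum shrinks, so there we collapse only along the level sets
of the following function.

\begin{lem}\label{lem:time}
For each sink $O$ there is a continuous $\tau:M\to[0,\infty]$ such that:
\begin{enumerate}[(1)]
\item $\{\tau<\infty\}$ is the basin of $O$, and
$\bigcap_nF^n(\{\tau\le1\})=O$;
\item $\tau\circ F=\max(\tau-1,0)$;
\item $\tau$ is light on $\Lambda\cap\{0<\tau<\infty\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $N$ as in the definition of a sink. By Lemma \ref{lem:light} there is a
function $g$, light on $\Lambda$, that is positive on $F(N)$ and negative off
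$\Int N$. Replacing $N$ by $\{g\ge0\}$, we may assume that
$\Lambda\cap\partial N$ contains no nondegenerate continuum.

Choose a continuous $u:M\to[0,1]$ with $u^{-1}(0)=F(N)$ and
$u^{-1}(1)=M\setminus\Int N$. By Lemma \ref{lem:light} with
$\delta=\min(u,1-u)$, we may assume that $u$ is light on
$\Lambda\cap\{0<u<1\}$. Put $\tau=\sum_{j\ge0}u\circ F^j$. In the basin this is
locally a finite sum, and outside the basin every term equals $1$. Hence $\tau$
is continuous.

On $N$ we have $\tau=u$ and $\tau\circ F=0$. Off $N$ we have
$\tau=1+\tau\circ F>1$, because $F$ is injective. This gives (1) and (2), and
also $\{\tau=1\}=\partial N$. So (3) holds for the levels in $(0,1]$, and by
(2) it holds for all finite positive levels.
\end{proof}

Let $\tau_1,\tau_2,\dots$ be these functions for the sinks in the given family.
Call a continuum $C\subset M$ \emph{level} if every $\tau_l$ is constant on
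$C$. Call it \emph{admissible} if it is level and $\diam F^k(C)\le c$ for all
large $k$. Images under $F$ and limits of level continua are level. A level
continuum either misses $B$ or lies in one basin, and in the latter case it is
admissible.

\begin{lem}\label{lem:shrink}
For every $\eps>0$ there is $k_0$ such that $\diam F^k(C)<\eps$ for all
admissible $C$ and all $k\ge k_0$.
\end{lem}
\begin{proof}
We first claim the following. If the $C_i$ are level, $k_i\to\infty$,
$F^{k_i}(C_i)\to E$, and $\diam F^j(E)\le c$ for all $j\ge1$, then $E$ is a
point.

All the continua $F^{-j}(E)$ are level. If $E$ misses $B$, the claim follows
from positive cw-expansiveness applied to $F(E)$. Otherwise some $\tau_l$ is
finite and constant on each $F^{-j}(E)$. If one of these constants is positive,
we use Lemma \ref{lem:time}(3). If they all vanish, then $E$ lies in the sink
by Lemma \ref{lem:time}(1). This proves the claim.

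Taking $C_i=C$, we see that $\diam F^k(C)\to0$ for each admissible $C$. Suppose
that the lemma fails for some $\eps\le c$. Then there are admissible $C_i$ for
which the last time $k_i$ with $\diam F^{k_i}(C_i)\ge\eps$ tends to infinity. A
limit of the $F^{k_i}(C_i)$ contradicts the claim.
\end{proof}

By Lemma \ref{lem:shrink}, a limit of admissible continua is admissible, and so
is the union of two admissible continua that meet. Write $x\sim y$ if some
admissible continuum contains $x$ and $y$. This is a closed equivalence
relation. Its classes are connected and level, and Lemma \ref{lem:shrink} shows
that they are admissible. Therefore $\T_0=M/{\sim}$ is a locally connected
continuum and the projection $\pi:M\to\T_0$ is monotone. Since $F$ maps
admissible continua to admissible continua, it induces a continuous
$f:\T_0\to\T_0$ with $f\circ\pi=\pi\circ F$.

To see that $\T_0$ is a tree, we approximate $\pi$ by maps onto trees.

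\begin{lem}\label{lem:approx}
There are monotone maps $q_i$ of $M$ onto metric trees with the following
property. If $C_i$ is a fiber of $q_i$, then every subsequential limit of
$(C_i)$ is admissible.
\end{lem}
\begin{proof}
Fix $i$ and put $N_i=\bigcup_{l\le i}\{\tau_l\le1\}$, where $l$ runs over those
indices that occur. By Lemma \ref{lem:light} there is a continuous $g\ge0$ with
$g^{-1}(0)=N_i$ that is light on $\Lambda\setminus N_i$. Define
$$g_n=g\circ F^n-\sum_{l\le i}\max(n+1-\tau_l,\,0).$$
Note that $F^n(x)\in N_i$ if and only if $\tau_l(x)\le n+1$ for some $l\le i$.
Let $C$ be a component of a level set of $g_n$. There are two cases.

If $g_n\le0$ on $C$, then $C$ lies in one basin and $g_n=\tau_l-n-1$ on $C$ for
some $l$. So $C$ is admissible.

If $g_n>0$ on $C$, then $g$ is constant on $F^n(C)$, and $\tau_l>n+1$ on $C$
for all $l\le i$. For such components, $\diam F^n(C)\to0$ uniformly as
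$n\to\infty$. Indeed, a limit of the sets $F^n(C)$ is a continuum in $\Lambda$
that lies in a positive level of $g$ or in one of the sets $\{\tau_l=1\}$, so
it is a point. As $F$ is an embedding, we can choose $n=n_i\ge i$ so large that
all such components satisfy
\begin{equation}\label{eq:late}
\diam F^k(C)<c\qquad\text{for }n_i-i\le k\le n_i.
\end{equation}

Let $q_i$ collapse the components of level sets of $g_{n_i}$. Its image is a
tree by (C3). Suppose that fibers $C_i$ converge to $C$ along a subsequence. If
infinitely many of them are admissible, so is $C$. Otherwise we may assume that
they all fall under the second case. Then $C$ misses $B$, so it is level.

Let $k_i$ be the largest $k\le n_i$ with $\diam F^k(C_i)\ge c$, and $k_i=0$ if
there is none. By \eqref{eq:late}, $k_i\le n_i-i$, so $\tau_l>i$ on
$F^{k_i}(C_i)$ for $l\le i$. If the $k_i$ were unbounded, a limit $E$ of the
$F^{k_i}(C_i)$ would lie in $\Lambda\setminus B$ and satisfy $\diam E\ge c$ and
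$\diam F^j(E)\le c$ for all $j\ge1$. This is impossible. So the $k_i$ are
bounded, and $C$ is admissible.
\end{proof}

\begin{lem}\label{lem:tree}
$\T_0$ is a metric tree.
\end{lem}
\begin{proof}
Let $t_1\ne t_2$ be points of $\T_0$. Choose disjoint continua $V_1,V_2$ that
are neighborhoods of them, and put $U_j=\pi^{-1}(V_j)$. The $U_j$ are continua,
and no admissible continuum meets both. By Lemma \ref{lem:approx}, $q_i(U_1)$
and $q_i(U_2)$ are disjoint for large $i$, so they are separated by a point.
The fiber $C_i$ over that point misses $U_1\cup U_2$, and it meets every
continuum that meets both $U_1$ and $U_2$.

Let $C$ be a limit of the $C_i$. It is admissible, so $\pi(C)$ is a point $t$.
It misses the interiors of $U_1$ and $U_2$, so $t\ne t_1,t_2$. If $A$ is any
arc from $t_1$ to $t_2$, then the continuum $\pi^{-1}(A)$ meets every $C_i$,
and hence $t\in A$. Thus $t_1$ and $t_2$ do not lie on a simple closed curve.
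\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sinks}]
Put $\T=\pi(\Lambda)$. This is a tree by Lemma \ref{lem:tree}, and $f(\T)=\T$.
Define
$$\Pi:\Lambda\to\varprojlim(\T,f),\qquad
\Pi(x)=\big(\pi(F^{-n}(x))\big)_{n\ge0}.$$
Then $\Pi$ is continuous and $\Pi\circ F=\sigma_f\circ\Pi$. For $(t_n)$ in the
inverse limit, the sets $F^n(\pi^{-1}(t_n))$ are nonempty, compact and nested,
and their intersection is the fiber of $\Pi$ over $(t_n)$. By Lemma
\ref{lem:shrink} this intersection is a single point. So $\Pi$ is a conjugacy.

Now suppose that $B=\emptyset$, so that every continuum is level. Take $k_0$
from Lemma \ref{lem:shrink} for $\eps=c$. By compactness there is $c'>0$ such
that $\diam F^{k_0}(\pi^{-1}(A))\le c$ whenever $\diam A\le c'$. If
$A\subset\T$ is a continuum with $\diam f^j(A)\le c'$ for all $j\ge0$, then
$\pi^{-1}(A)$ is admissible, so $A$ is a point. Thus $f$ is positively
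cw-expansive.
\end{proof}

\subsection{From two-sided to one-sided expansion}

In this subsection $F:D\to D$ is an embedding of a closed disc in the plane. We
assume that $\Lambda$ is nondegenerate and has empty interior, and that
$F|_\Lambda$ is cw-expansive with constant $c$. Call a continuum $C\subset D$
\emph{s-small} if $\diam F^n(C)\le c$ for all $n\ge0$. Call a continuum
$C\subset\Lambda$ \emph{u-small} if this holds for all $n\le0$. We must show
that s-small continua in $\Lambda$ are points.

As in \cite{K}, compactness gives the following. For each $\eps>0$ there is $m$
such that every continuum $C\subset D$ and every $n$ satisfy
\begin{equation}\label{eq:window}
\max_{0\le j\le n}\diam F^j(C)\le c\quad\Longrightarrow\quad
\diam F^j(C)<\eps\ \text{ for }m\le j\le n-m.
\end{equation}
Otherwise a limit would be a nondegenerate continuum in $\Lambda$ that is both
s-small and u-small. In particular, s-small continua are \emph{stable}, meaning
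that $\diam F^n(C)\to0$ as $n\to+\infty$. Likewise u-small continua are
\emph{unstable}, meaning that $\diam F^n(C)\to0$ as $n\to-\infty$.

Take $\eps=c$ in \eqref{eq:window}. By uniform continuity of the first $m$
powers of $F$ and of their inverses, there is $\delta>0$ such that, for all $C$
and $n$,
\begin{equation}\label{eq:ends}
\max_{0\le j\le n}\diam F^j(C)=c\quad\Longrightarrow\quad
\diam C>\delta\ \text{ or }\ \diam F^n(C)>\delta.
\end{equation}

\begin{lem}\label{lem:once}
A stable and an unstable subcontinuum of $\Lambda$ have at most one common
point.
\end{lem}
\begin{proof}
As a nested intersection of discs, $\Lambda$ does not separate the plane. Since
it has empty interior, none of its subcontinua does. By Janiszewski's theorem,
the intersection of two subcontinua is therefore connected. In our case the
intersection is both stable and unstable. Its sufficiently small subcontinua
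are s-small and u-small, so it is at most a point.
\end{proof}

The next lemma adapts to attractors an argument known for homeomorphisms of
locally connected spaces; see \cite{RH} and the references there.

\begin{lem}\label{lem:hair}
Every $x\in\Lambda$ lies in a u-small continuum of diameter at least $\delta$.
\end{lem}
\begin{proof}
Choose $\eta>0$ such that every $\eta$-ball in $D$ lies in a subcontinuum of
$D$ of diameter at most $\delta$. Let $B_n$ be such a continuum for the ball
about $F^{-n}(x)$.

Suppose that $\max_{0\le j\le n}\diam F^j(B_n)\ge c$ for infinitely many $n$.
By (C2), for these $n$ there is a continuum $C_n\subset B_n$ containing
$F^{-n}(x)$ for which the maximum equals $c$. By \eqref{eq:ends},
$\diam F^n(C_n)>\delta$. A limit of the $F^n(C_n)$ is the required continuum.

Suppose instead that the maximum is less than $c$ for all large $n$. Let $y$ be
a limit point of $(F^{-n}(x))$, and let $V$ be a continuum of diameter less
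than $\eta$ that is a neighborhood of $y$ in $D$. Then $V\subset B_n$ for
infinitely many $n$, so $V$ is s-small and hence stable. Choose $n<n'$, with
$n'-n$ large, such that $F^{-n}(x)$ and $F^{-n'}(x)$ are very close to $y$.
Then $F^{n'-n}(V)\subset\Int V$. So the iterates of $V$ converge to a periodic
orbit that meets $\Int V$. Since $x\in F^n(V)$ for infinitely many $n$, the
point $x$ lies on this orbit. Thus $x$ is periodic, and it is isolated among
the periodic points.

The set of points at which the lemma fails is open in $\Lambda$, by (C1). By
the last paragraph, all its points are therefore isolated in $\Lambda$. As
$\Lambda$ is a nondegenerate continuum, this set is empty.
\end{proof}

The following proof uses a finite form of Moore's triod theorem \cite{Mo}.

\begin{prop}\label{prop:onesided}
Every s-small continuum in $\Lambda$ is a point.
\end{prop}
\begin{proof}
By a \emph{configuration} we mean an s-small continuum $C\subset\Lambda$, three
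points $x_1,x_2,x_3\in C$ at mutual distances at least $\delta/2$, and u-small
continua $U_i\ni x_i$ of diameter $\delta/8$. Its \emph{support} is
$C\cup U_1\cup U_2\cup U_3$. The configurations form a compact space.

\emph{Step 1: the number of configurations with pairwise disjoint supports is
bounded.} Fix a configuration. The $U_i$ are pairwise disjoint, and
$U_i\not\subset C$ by Lemma \ref{lem:once}. Choose pairwise disjoint closed
round discs $\Delta_i$, centered at points of $U_i\setminus C$, such that
$\Delta_i$ misses $C$ and the other two $U_j$. In every nearby configuration,
$U_i'$ meets $\Int\Delta_i$, while $C'$ and the other two $U_j'$ miss
$\Delta_i$. Replace $U_i'$ by the component of $x_i'$ in
$U_i'\setminus\Int\Delta_i$, which meets $\partial\Delta_i$. We obtain a
subcontinuum of the support that touches the three discs and avoids their
interiors.

There cannot be three pairwise disjoint continua of this kind, since thickening
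them to disjoint arcwise connected sets would embed the graph $K_{3,3}$ in the
plane. So each configuration has a neighborhood that contains no three
configurations with pairwise disjoint supports. Step 1 follows by compactness.

\emph{Step 2: a nondegenerate s-small $K\subset\Lambda$ gives arbitrarily many
such configurations.} Choose pairwise disjoint nondegenerate continua
$K_1,\dots,K_q\subset K$. Each has a backward iterate of diameter greater than
$c$. So for large $n$, (C2) gives continua $C_l\subset F^{-n}(K_l)$ with
$\max_{0\le j\le n}\diam F^j(C_l)=c$. Each $C_l$ is s-small, because
$F^n(C_l)\subset K$. Applying \eqref{eq:ends} with arbitrarily long time
intervals, we get $\diam C_l>\delta$. By Lemma \ref{lem:hair} and (C2), each
$C_l$ can be completed to a configuration.

The $C_l$ are pairwise disjoint and lie in the stable continuum $S=F^{-n}(K)$.
By Lemma \ref{lem:once}, each attached u-small continuum meets $S$ only at its
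base point. Two of them with different base points are disjoint, since
otherwise their union would be an unstable continuum meeting $S$ twice. So the
$q$ supports are pairwise disjoint. For large $q$ this contradicts Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\Lambda$ is nondegenerate. Proposition \ref{prop:onesided}
gives (a)$\Rightarrow$(b). A planar compact set with empty interior has
dimension at most one, so Theorem \ref{thm:sinks} gives (b)$\Rightarrow$(c).

Assume (c), and let $K\subset\varprojlim(\T,f)$ be a nondegenerate continuum.
Its projection to some coordinate $n$ is nondegenerate. So for some $j\ge0$,
the projection of $\sigma_f^{j-n}(K)$ to coordinate $0$ has diameter greater
than the expansiveness constant of $f$. This gives (a).
\end{proof}

\section{Lozi-like and H\'enon attractors}\label{sec:app}

All maps in this section contract area, so their attractors have zero area and
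empty interior.

\subsection{Conjugacy on Lozi-like attractors}

Fix $\alpha,\beta>0$ with $\alpha\beta<1$, and put
$K^u=\{|v_2|\le\alpha|v_1|\}$ and $K^s=\{|v_1|\le\beta|v_2|\}$.

\begin{df}\label{df:lozi}
Let $\kappa$ be a $C^1$ graph over the $y$-axis whose tangents lie in $K^s$,
and let $P_1,P_2$ be the closed half-planes that it bounds. A homeomorphism $F$
of $\R^2$ is \emph{of Lozi type} if it agrees on $P_i$ with a $C^1$
diffeomorphism $F_i$ of $\R^2$ such that $|\det DF_i|<1$, and if there are
nonzero cones $K^u_z\subset K^u$ and $K^s_z\subset K^s$, for $z\in\R^2$, with
the following properties.
\begin{enumerate}[(1)]
\item $DF_i(K^u_z)\subset K^u_{F_i(z)}$ and
$DF_i^{-1}(K^s_z)\subset K^s_{F_i^{-1}(z)}$.
\item There are $A>0$ and $\lambda>1$ such that every composition of $n$ maps
$F_i$ expands the vectors of $K^u_z$ by at least $A\lambda^n$. The same holds
for compositions of the inverses and the vectors of $K^s_z$.
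\item The tangent to $F(\kappa)$ at each point $z$ lies in $K^u_z$.
\end{enumerate}
\end{df}

These conditions are part of the definitions of Lozi-like maps in \cite{MS} and
\cite{Ku}. For $L_{a,b}$ with $0<|b|<1$ and $a>1+|b|$, take the constant cones
with $\alpha=|b|$ and $\beta=1$. They are invariant. The derivative multiplies
$|v_1|$ by at least $a-|b|>1$ on $K^u$, and its inverse multiplies $|v_2|$ by
at least $(a-|b|)/|b|$ on $K^s$. The curve $F(\kappa)$ is the $x$-axis.

Let $F$ and $D$ be as in Theorem \ref{thm:lozi}. We say that two points
\emph{agree at time $j$} if their $j$th iterates lie in a common $P_i$.

\begin{lem}\label{lem:hyp}
There are $m\ge1$ and $\eps>0$ with the following property. If
$z,z'\in\Lambda$ agree at all times $-lm\le j<lm$, and
$|F^j(z)-F^j(z')|\le\eps$ for all $j\in\Z$, then $|z-z'|\le2^{-l}\eps$.
\end{lem}
\begin{proof}
Let $F_+$ be a composition of $m$ maps $F_i$, and $F_-$ a composition of $m$ of
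their inverses. At a point $z$, choose unit vectors
$e^u\in DF_-^{-1}(K^u_{F_-(z)})$ and $e^s\in DF_+^{-1}(K^s_{F_+(z)})$. They lie
in $K^u_z$ and $K^s_z$, so they form a basis. Both $|DF_+e^u|$ and $|DF_-e^s|$
are at least $A\lambda^m$, and both $|DF_-e^u|$ and $|DF_+e^s|$ are at most
$(A\lambda^m)^{-1}$. Fix $m$ with $A\lambda^m-(A\lambda^m)^{-1}\ge6$. Writing a
vector $v$ in this basis, we find that $\max(|DF_+v|,|DF_-v|)\ge3|v|$.

There are finitely many choices of $F_\pm$, and they are $C^1$. So there is
$\eps>0$ such that any $z,z'\in\Lambda$ with $|z-z'|\le\eps$ that agree at
times $-m\le j<m$ satisfy
$$\max\big(|F^m(z)-F^m(z')|,\,|F^{-m}(z)-F^{-m}(z')|\big)\ge2|z-z'|.$$
The lemma follows by induction on $l$.
\end{proof}

An \emph{$n$-cell} is a set of the form $\bigcap_{j=0}^{n-1}F^{-j}(P_{i_j})$.
Bounds like the next one are familiar for billiards and for piecewise affine
maps; compare \cite{Bu}.

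\begin{lem}\label{lem:cells}
For each $n\ge1$ there is $\eps_n>0$ such that every subset of $\Lambda$ of
diameter at most $\eps_n$ is covered by at most $2n$ of the $n$-cells.
\end{lem}
\begin{proof}
A $C^1$ curve tangent to $K^u$ meets $\kappa$ at most once, since
$\alpha\beta<1$. By (1), (3) and induction, each $F^j(\kappa)$ with $j\ge1$ is
a finite union of $C^1$ curves tangent to the cones $K^u_z$. So it meets
$\kappa$ in a finite set. Hence the $n$ topological lines $F^{-j}(\kappa)$,
$0\le j<n$, have finite pairwise intersections.

Every point therefore has a disc neighborhood in which the union of these lines
is empty or is a star with at most $2n$ arms. Each of the at most $2n$ closed
sectors lies in an $n$-cell. Take $\eps_n$ smaller than a Lebesgue number of
the resulting cover of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lozi}]
Take $m$ and $\eps$ from Lemma \ref{lem:hyp}. Choose $l$ with $(2lm)^2<2^l$,
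and put $n=lm$ and $c=\min(\eps,\eps_n)$. Let $K\subset\Lambda$ be a continuum
with $\diam F^j(K)\le c$ for all $j\in\Z$.

Apply Lemma \ref{lem:cells} to $F^{in}(K)$ for $-k\le i<k$. This covers $K$ by
at most $(2n)^{2k}$ compact subsets, in each of which all points agree at times
$-kn\le j<kn$. By Lemma \ref{lem:hyp}, each subset has diameter at most
$2^{-kl}\eps$. Since $K$ is connected,
$$\diam K\le\big((2n)^2\,2^{-l}\big)^k\eps\longrightarrow0
\qquad\text{as }k\to\infty.$$
So $F|_\Lambda$ is cw-expansive, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{Conjugacy on Axiom A H\'enon attractors}

We use the spectral decomposition, the stable manifold theorem and the local
product structure of basic sets; see \cite{KH}.

\begin{prop}\label{prop:axiomA}
Let $F:D\to\Int D$ be an area-contracting $C^1$ embedding that satisfies Axiom
A. Suppose that no stable manifold of a basic set of saddle type shares an arc
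with an unstable manifold. Then $F|_\Lambda$ has a tree model.
\end{prop}
\begin{proof}
Each basic set is a sink or of saddle type. Let $\Omega$ be the union of those
of saddle type, and $B$ the union of the basins of the sinks. Every point of
$\Lambda\setminus B$ lies in $W^s(x)\cap W^u(x')$ for some $x,x'\in\Omega$.
Choose $c$ so small that, for $x\in\Omega$, the points whose forward orbits
stay within $2c$ of that of $x$ lie in the local stable manifold of $x$.

Suppose that $K\subset\Lambda\setminus B$ is a nondegenerate continuum with
$\diam F^n(K)\le c$ for all $n\ge0$. A high iterate of $K$ lies in a local
stable manifold, so $K$ is an arc of a stable manifold. For small $\delta$, the
compact sets $F^n(W^u_\delta(\Omega))$, $n\ge0$, cover $K$. By Baire's theorem,
some iterate of $K$ contains an arc $J\subset W^u_\delta(\Omega)$.

By the local product structure, a short subarc of $J$ lies in a set
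homeomorphic to $\Sigma\times(-1,1)$. Here $\Sigma$ is a compact subset of a
local stable manifold, and the fibers are local unstable manifolds. This set
lies in $\Lambda$, which has empty interior. By invariance of domain, $\Sigma$
contains no arc. So the subarc lies in a single unstable manifold, contrary to
the hypothesis. Thus $F|_{\Lambda\setminus B}$ is positively cw-expansive, and
Theorem \ref{thm:sinks} applies.
\end{proof}

In particular, every area-contracting Axiom A embedding that satisfies strong
transversality has a tree model. For H\'enon maps transversality is not needed,
by a variant of Ushiki's argument against saddle connections \cite{U}.

\begin{proof}[Proof of Theorem \ref{thm:henon}(i)]
Regard $H$ as an automorphism of $\C^2$. The points with bounded two-sided
orbit form a bounded set, and the complex stable and unstable manifolds of
points in a hyperbolic set of saddle type are injectively immersed copies of
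$\C$; see \cite{BeS}. Suppose that $W^s(x)$ and $W^u(x')$ share an arc, and let
$\phi^s,\phi^u:\C\to\C^2$ parametrize their complexifications.

Let $Z$ be the open set of points of $\C$ near which $\phi^u=\phi^s\circ h$ for
a holomorphic function $h$. Two smooth complex curve germs that meet in a
non-isolated point coincide. It follows that $Z\ne\emptyset$, and also that
$h\to\infty$ at every point of $\partial Z$. Near such a point, $1/h$ extended
by zero is holomorphic by Rad\'o's theorem. So $\partial Z$ is discrete and $Z$
is dense in $\C$.

All points of $\phi^u(Z)$ have bounded two-sided orbits. Hence $\phi^u$ is
bounded, which contradicts Liouville's theorem. Now apply Proposition
\ref{prop:axiomA}.
\end{proof}

\subsection{Conjugacy on the Wang-Young attractors}

Let $H=H_{a,b}$ with $(a,b)\in\WY$, so that $a$ is close to a point of
$[1.5,2]$. Let $D$ be the forward invariant disc used in \cite{WY}, and put
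$e_2=(0,1)$. We use the following parts of \cite[Theorems 1.1 and 1.6,
Corollary 1.3]{WY}. The constants $K_0$, $\lambda>1$ and $\rho\in(0,1)$, and
those implied in $O(b)$, do not depend on $b$, and $|b|$ is small in terms of
them.

\begin{enumerate}[(W1)]
\item The critical set $\mathcal C\subset\Lambda$ is the intersection of
decreasing compact sets $\mathcal C^{(k)}\subset H^k(D)$. Each component of
$\mathcal C^{(k)}$ is bounded by two vertical segments and two arcs of
$\partial H^k(D)$. These arcs have slope and curvature $O(b)$, their length is
comparable to $\rho^k$ for large $k$, and they are $O(|b|^{k/2})$ apart.
\item Each of these arcs contains a point $\hat z$, within $O(|b|^{k/4})$ of
its midpoint, such that $|DH^j(\hat z)e_2|\ge K_0^{-1}\lambda^j$ and
$|DH^j(\hat z)\hat v|\le(K_0|b|)^j$ for all $j\ge1$. Here $\hat v$ is the unit
tangent to the arc at $\hat z$.
\item There is a continuous surjection from a subshift onto $\Lambda$ that is
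one-to-one over $\Lambda\setminus\bigcup_{i\in\Z}H^i(\mathcal C)$.
\end{enumerate}

Fix $R\ge2$, independent of $b$, that bounds $\|DH\|$ on the $1$-neighborhood
of $\Lambda$ in $\C^2$. On $\Lambda$ we then have $\|DH^{-1}\|\le R/|b|$. The
first lemma is in the spirit of Yomdin's estimates for analytic maps \cite{Y}.

\begin{lem}\label{lem:markov}
There is $\eps>0$ with the following property. If $z\in\Lambda$, $v\in\R^2$,
and $|H^j(z+tv)-H^j(z)|\le\eps$ for all $t\in[0,1]$ and $0\le j\le n$, then
$|DH^n(z)v|\le16\lambda^{n/2}$.
\end{lem}
\begin{proof}
Choose $p$ with $4^{1/p}\le\sqrt\lambda$, and put $\eps=R^{-2p}$. Consider the
polynomial maps $g_j(t)=H^j(z+tv)-H^j(z)$ on the filled ellipses
$$E_s=\{(1+\cosh\zeta)/2:\ |\operatorname{Re}\zeta|\le s\},$$
whose foci are $0$ and $1$. We have $|g_0|\le2\eps\le1$ on $E_1$. Suppose that
$j\le n$ and $|g_j|\le1$ on $E_s$. The two-constants theorem gives
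$|g_j|\le\sqrt\eps$ on $E_{s/2}$, and hence $|g_{j+i}|\le R^i\sqrt\eps\le1$ on
$E_{s/2}$ for $0\le i\le p$. By induction, $|g_n|\le1$ on $E_s$ for
$s=2^{-\lceil n/p\rceil}$. This ellipse contains the disc of radius $s^2/4$
about $0$, so Cauchy's estimate gives $|g_n'(0)|\le16\cdot4^{n/p}$.
\end{proof}

The next proof combines Lemma \ref{lem:markov} with the quadratic behavior of
folds, which is familiar from \cite{BC,WY}.

\begin{lem}\label{lem:critical}
Let $\eps$ be as in Lemma \ref{lem:markov}. If a nondegenerate continuum
$K\subset\Lambda$ contains a point $z\in\mathcal C$, then
$\diam H^j(K)>\eps/2$ for some $j\ge0$.
\end{lem}
\begin{proof}
Let $Q_k$ be the component of $\mathcal C^{(k)}$ that contains $z$. Its upper
boundary is the graph of a function $\gamma_k$ over an interval $I_k$, and it
contains a point $\hat z_k$ as in (W2). The symbol $o(\cdot)$ refers to
$k\to\infty$.

\emph{Step 1: coordinates at $z$.} On $I_{k+1}$ we have
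$\gamma_k-\gamma_{k+1}=O(|b|^{k/2})$, and the second derivatives are bounded.
By interpolation, $\gamma_k'-\gamma_{k+1}'=O(|b|^{k/4})$ there. So the slopes
of the $\gamma_k$ at the abscissa of $z$ converge to some $\mu=O(b)$, with
error $O(|b|^{k/4})$. The slopes at $\hat z_k$ also converge to $\mu$. Put
$v=(1,\mu)$. Passing to the limit in (W2), we get
\begin{equation}\label{eq:CE}
w_j:=|DH^j(z)e_2|\ge K_0^{-1}\lambda^j,\qquad |DH^j(z)v|\le2(K_0|b|)^j.
\end{equation}

Let $r=|I_k|$, and let $m$ be the largest integer with $R^{-4m}\ge r$. Since
$|b|$ is small, $|b|^{k/4}=o(r)$ and $(K_0|b|)^m=o(r)$. Use the coordinates
$(t,h)\mapsto z+tv+he_2$. The upper boundary of $Q_k$ is then a graph $h=g(t)$
with $g(0)=o(r^2)$, $g'(0)=o(r)$ and $g''=O(b)$. Hence
\begin{equation}\label{eq:flat}
|t|\le r\quad\text{and}\quad|h|\le O(b)r^2+o(r^2)\qquad\text{on }Q_k.
\end{equation}

\emph{Step 2: the fold.} Put $u=DH^m(z)e_2/w_m$ and
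$$\phi(P)=\langle H^m(P)-H^m(z),u\rangle/w_m.$$
The map $H^m-H^m(z)$ is bounded by $1$ on the complex ball of radius $R^{-m}$
about $z$. So on the square $S=\{|t|,|h|\le r\}$, the derivatives of $\phi$ of
order $l\le3$ are $O(R^{lm})$. At $z$ we have $\phi_h=1$ and $\phi_t=o(r)$.
Therefore $\phi_h=1+o(1)$ and $\phi_t=o(1)$ on $S$.

Let $\xi_j$ be the first coordinate of $DH^j(z)v$. Since $DH\,e_2=(1,0)$, the
chain rule gives
$$D^2H^m(z)(v,v)=-2a\sum_{j=0}^{m-1}\xi_j^2\,DH^{m-j}(H^j(z))\,e_2.$$
By \eqref{eq:CE}, $\|DH^m(z)\|\le2w_m$ for large $m$. So the $j$th summand has
norm at most $4(K_0|b|)^{2j}\cdot2w_m(R/|b|)^j$, and the terms with $j\ge1$ add
up to $O(b)w_m$. As $\xi_0=1$, we get $\phi_{tt}(z)=-2a'$ with
$a'=a+O(b)\ge1$. Since $R^{3m}r=o(1)$, Taylor's formula gives, for $|t|\le r$
and $|h|\le r^2$,
\begin{equation}\label{eq:fold}
\phi=h-a't^2+o(r^2),\qquad \phi_t=-2a't+o(r).
\end{equation}

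Let $\hat t$ be the $t$-coordinate of $\hat z_k$. By (W2), the derivative of
$\phi$ along the graph of $g$ is $o(r)$ at $\hat t$. Together with
\eqref{eq:fold} and $|g'(\hat t)|\le o(r)+O(b)|\hat t|$, this yields
$\hat t=o(r)$. As $\hat z_k$ is near the midpoint, $|t|\ge r/4$ on both
vertical sides of $Q_k$.

For large $k$, the continuum $K\subset H^k(D)$ is not contained in $Q_k$, and
it can leave $Q_k$ only through a vertical side. So the component $K'$ of $z$
in $K\cap Q_k$ contains a point $P_0$ of a vertical side. By \eqref{eq:flat}
and \eqref{eq:fold}, $|\phi(P_0)|\ge r^2/20$.

\emph{Step 3: comparison with a segment.} The level curves of $\phi$ in $S$ are
graphs over $t$ with slope $o(1)$. The one through $P\in K'$ meets $\{t=0\}$ at
a point $P^*$, which depends continuously on $P$. The points $P^*$ fill a
segment that contains $z$ and $P_0^*=z+h_0e_2$, where $|h_0|\ge r^2/40$.

If $v'=v+h'e_2$ is tangent to a level curve, then $DH^mv'$ is orthogonal to
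$u$. Hence
$$|b|^m=|\det(DH^mv',DH^me_2)|=|DH^mv'|\,w_m\phi_h.$$
It follows that $|H^m(P)-H^m(P^*)|\le|b|^m$ for large $k$.

Fix an integer $L$ with $\lambda^{L/2}\ge R^9$. It does not depend on $b$, so
we may assume that $R^L|b|<1$. Put $n=Lm$, and suppose that
$\diam H^j(K)\le\eps/2$ for all $j\ge0$. For $j\le m$ we have
$|H^j(P^*)-H^j(z)|\le R^mr=o(1)$. For $m\le j\le n$ we have
$|H^j(P^*)-H^j(P)|\le(R^L|b|)^m=o(1)$. So for large $k$, Lemma
\ref{lem:markov} applies to the vector $h_0e_2$. With \eqref{eq:CE} it gives
$$r^2/40\le|h_0|\le16K_0\lambda^{-n/2}\le16K_0R^{-9m}.$$
This is impossible for large $k$, because $r>R^{-4m-4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:henon}(ii)]
Let $K\subset\Lambda$ be a nondegenerate continuum. If no iterate of $K$ met
$\mathcal C$, then by (W3) $K$ would be homeomorphic to a compact subset of a
subshift, which is absurd. So some $H^i(K)$ meets $\mathcal C$, and by Lemma
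\ref{lem:critical} some iterate of $K$ has diameter greater than $\eps/2$. Thus
$H|_\Lambda$ is cw-expansive, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Attractors without tree models}\label{sec:none}

\subsection{Tangency along an arc}

\begin{lem}\label{lem:obstruction}
Let $G:D\to\Int D$ be a $C^1$ embedding with a fixed saddle $p$ that has a
transverse homoclinic point. If $W^s(p)$ and $W^u(p)$ have a common subarc $J$,
then $G|_\Lambda$ has no tree model.
\end{lem}
\begin{proof}
Let $J'$ be an arc in $J$ that avoids the endpoints of $J$. By the stable
manifold theorem there is $\eps>0$ such that, if $x\in J'$ and
$|G^j(x)-G^j(y)|\le\eps$ for all $j\ge0$, then $y\in J$. Apply the inclination
lemma to a short arc of $W^u(p)$ through the transverse homoclinic point. This
gives arcs $J_k\subset W^u(p)\subset\Lambda$ that are disjoint from $J$ and
converge to $J'$.

Suppose that $(\T,f)$ is a tree model, and let $p_n:\Lambda\to\T$ be the $n$th
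coordinate of the conjugacy. Fix $n$ so large that the fibers of $p_n$ have
diameter less than $\eps$ and the endpoints of $J'$ have distinct images. Some
$t\in\T$ separates these two images. Then $t\in p_n(J')$, and also
$t\in p_n(J_k)$ for large $k$. Take $x\in J'$ and $y\in J_k$ with
$p_n(x)=p_n(y)=t$. Since $p_n\circ G=f\circ p_n$, the forward orbits of $x$ and
$y$ stay $\eps$-close. So $y\in J$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:none}]
By the Birkhoff-Smale theorem, the saddle $p$ has transverse homoclinic points
$q$ and $q'$ on distinct orbits. Let $J^u\subset W^u(p)$ and
$J^s\subset W^s(p)$ be short arcs through $q$. Choose a small disc $\Delta$
about $q$ that misses the closures of the orbit of $q'$, of
$\bigcup_{n\ge1}F^{-n}(J^u)$ and of $\bigcup_{n\ge1}F^n(J^s)$.

Near $q$ take area-preserving coordinates in which $J^u$ and $J^s$ are the
axes. Let $\psi$ be a smooth twist that is supported in $\Delta$, rotates each
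circle about $q$ rigidly, and is a quarter turn near $q$. Then $G=\psi\circ F$
has the same Jacobian as $F$, and $q'$ is still a transverse homoclinic point
of $p$. For $G$, the arc $J^s$ lies in the stable manifold of $p$ and
$\psi(J^u)$ lies in the unstable manifold. These two arcs coincide near $q$, so
Lemma \ref{lem:obstruction} applies.
\end{proof}

\subsection{Remarks}

We have not studied the branch points of $\T$. For the maps considered in
\cite{BS}, every tree model is densely branching according to
\cite[Theorems 1.5 and 1.6]{BS}. No such statement holds in the generality of
Theorem \ref{thm:main}. The construction of Barge and Martin \cite{BM}, applied
to the full tent map, gives a cw-expansive attractor modelled on an arc. For
which Lozi parameters in Theorem \ref{thm:lozi} is the tree densely branching?

Does every dissipative H\'enon map with a trapping disc have a tree model? We
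do not know this even for $|b|<1/4$, where the semi-conjugacy of \cite{CP} is
available. Tangencies of arbitrarily high order are dense in Newhouse regions
\cite{GTS}. Together with Lemma \ref{lem:obstruction}, this suggests that a
proof would have to use the polynomial nature of the map.

\end{document}
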